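\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Two-vertex algebras of finite general representation type]{A Dynkin criterion for two-vertex algebras of finite general representation type}
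\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the algebras of finite general representation type on every connected two-vertex quiver, except the oriented 2-cycle with a single loop. The relations and the characteristic are arbitrary, and the answer is one Dynkin inequality. In particular, the theorem of Kinser and Lara on the relations $a^m=b^n=ca-bc=b^2c=0$ holds with any power of $b$ in place of $b^2$. For all the quivers treated, discrete and finite general representation type coincide, as they conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
We work over an algebraically closed field $\kk$ of any characteristic, with algebras $A=\kk Q/I$ where $I$ is admissible. The representations of a wild algebra cannot be listed, but one can still hope to list those which are general in an irreducible component of a representation variety $\rep_A(\bd)$.

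Following Kinser and Lara \cite{KL}, we say that $A$ has \emph{discrete general representation type} if all such components contain dense orbits. This is the dense orbit property of Chindris, Kinser and Weyman \cite{CKW}. It has \emph{finite general representation type} if, moreover, only finitely many of these orbits consist of indecomposables as $\bd$ varies.

The main theorem of \cite{KL} gives a two-parameter family of algebras on two vertices, almost all wild, which have finite general representation type. Three questions are raised in \cite[\S5]{KL}. Can the relation $b^2c=0$ in that family be replaced by $b^qc=0$? Which two-vertex algebras have discrete or finite general representation type? Does discrete imply finite, as conjectured there? We answer the first question, and we answer the other two for all two-vertex quivers but one.

\subsection{Main result and related literature}
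Let $m,n,q$ be positive integers and let $\varphi\in\kk[T]$ vanish at $0$ to order exactly $r$, where
\[
1\le r\le q\le\min\{n,rm\}.
\]
We write $\Lambda(m,n,q;\varphi)$ for the algebra
\begin{equation}\label{eq:algebra}
\vcenter{\hbox{
\begin{tikzpicture}[>=latex]
\node (1) at (0,0) {$1$};
\node (2) at (1.8,0) {$2$};
\draw[->] (1) to node[above] {$c$} (2);
\draw[->] (1) to[out=215,in=145,looseness=7] node[left] {$a$} (1);
\draw[->] (2) to[out=-35,in=35,looseness=7] node[right] {$b$} (2);
\end{tikzpicture}}}
\qquad a^m=b^n=ca-\varphi(b)c=b^qc=0.
\end{equation}
A loop is absent if its exponent is $1$. When $r=q$, the third relation amounts to $ca=0$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[\rm(1)]
\item The algebra $\Lambda(m,n,q;\varphi)$ has finite general representation type if
\begin{equation}\label{eq:dynkin}
\frac{1}{\min\{m,3\}+1}+\frac1n+\frac1r>1.
\end{equation}
Otherwise it does not even have discrete general representation type.
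\item Let $Q$ be a connected quiver with two vertices, other than the oriented $2$-cycle with a single loop attached. If $A=\kk Q/I$ has discrete general representation type, then either $A$ is a Nakayama algebra, or one of $A$, $A^{\rm op}$ is isomorphic to some $\Lambda(m,n,q;\varphi)$.
\end{enumerate}
\end{theorem}

The inequality \eqref{eq:dynkin} is the usual condition for a star with three arms to be a Dynkin diagram, and it does not involve $q$. Its solutions are:
\begin{itemize}
\item $r=1$, with $m,n,q$ arbitrary;
\item $r=2$, with $m=1$, or $n\le3$, or $m=2$ and $n\le5$;
\item $r=3$, with $m=1$ and $n\le5$.
\end{itemize}

The theorem settles the conjecture of \cite[\S5]{KL} and \cite[Question~4.5]{CKW} for these quivers.

\begin{corollary}
Let $Q$ be as in Theorem \ref{thm:main}(2). If $A=\kk Q/I$ has discrete general representation type, then $A$ and all of its quotients have finite general representation type.
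\end{corollary}
\begin{proof}
Nakayama algebras are representation finite, as are the quotients of \eqref{eq:algebra} in which $c=0$. Any other quotient of \eqref{eq:algebra} has the same form, and none of $m,n,r$ increases.
\end{proof}

Three infinite families in Theorem \ref{thm:main}(1) containing wild algebras were known. The case $m=1$, $r=q=2$ is \cite[Thm.~4.1]{CKW}. The case $r=1$, $m=n=q$ is due to Bobi\'nski \cite{Bob}, who credits Hille and Vossieck with an earlier unpublished proof that each Jordan stratum there has a dense orbit. The case $r=1$, $q\le2$ is the main theorem of \cite{KL}. Andonie and Lara \cite{AL} also found dense orbits for a wild two-vertex algebra in certain dimension vectors. For the ordinary representation type of two-vertex algebras, see \cite{HM}.

We take the stratification by Jordan type and the comparison of strata from \cite{Bob,KL}, and the staircase reduction in \S\ref{sec:r1} adapts the reductions in those papers. For $r\ge2$ we use no normal forms. We view $c$ as a projective presentation over an auxiliary algebra, in the spirit of \cite{DF}, and bound the dimensions of certain bricks by means of a preprojective algebra. Working in one orthant of the Grothendieck group is the idea of Aoki's sign decomposition \cite{Ao}, and discarding a central nilpotent element is an idea from \cite{EJR}.

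\section{Background}
\subsection{Representation varieties}
Paths are composed from right to left. An irreducible component of $\rep_A(\bd)$ is \emph{indecomposable} if its general point is an indecomposable representation. Every component is the closure of a direct sum of indecomposable components \cite[Thm.~1.1]{CBS}. Hence $A$ has finite general representation type if it has finitely many indecomposable components and each has a dense orbit. By vector space duality, both properties under study pass from $A$ to $A^{\rm op}$.

\subsection{Two-term complexes and walls}\label{sec:silting}
Let $\Gamma$ be a finite-dimensional algebra. A complex of projectives $P=(P^{-1}\to P^0)$ is \emph{presilting} if $\Hom(P,P[1])=0$ in the homotopy category. It is \emph{silting} if it also has as many nonisomorphic indecomposable summands as $\Gamma$ has simple modules. Its class is $[P^0]-[P^{-1}]\in K_0(\operatorname{proj}\Gamma)$.

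The classes of the nonisomorphic indecomposable summands of a silting complex form a $\mathbb Z$-basis \cite[Thm.~2.27]{AI}. The two terms of a minimal presilting complex have no common nonzero summand \cite[Prop.~2.5 and \S3]{AIR}.

An element $\theta\in K_0(\operatorname{proj}\Gamma)\otimes\mathbb R$ is evaluated on modules by the rule $[P](B)=\dim\Hom(P,B)$. A module $B$ is \emph{$\theta$-semistable} if $\theta(B)=0$ and $\theta$ is nonnegative on all quotients of $B$. The \emph{wall} of $B\ne0$ is the set of all such $\theta$. A \emph{brick} is a module with endomorphism ring $\kk$. If $\theta$ lies on a wall, then a nonzero $\theta$-semistable module of least dimension is a brick. We use the following theorem of Asai, which builds on \cite{BST}.

\begin{theorem}[{\cite[Thm.~1.4]{As}}]\label{thm:asai}
The connected components of the complement of the closure of the union of all walls are exactly the open cones spanned by the classes of the indecomposable summands of two-term silting complexes.
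\end{theorem}

\subsection{Preprojective algebras}
A module $N$ over the preprojective algebra of type $A_\ell$ consists of vector spaces $N_1,\dots,N_\ell$ and maps $\iota\colon N_j\to N_{j+1}$, $\pi\colon N_{j+1}\to N_j$ with $\iota\pi=\pi\iota$ at each vertex. Here $N_0=N_{\ell+1}=0$. Put $d_j=\dim N_j$. Crawley-Boevey's formula \cite[Lem.~1]{CB} gives
\begin{equation}\label{eq:CB}
2\dim\End N-\sum_{j=1}^{\ell+1}(d_j-d_{j-1})^2=\dim\Ext^1(N,N)\ge0.
\end{equation}

\section{Stratifying the representation varieties}
This section adapts \cite[\S3]{KL} to $\Lambda=\Lambda(m,n,q;\varphi)$.

\subsection{Jordan types}
Put $J_i=\kk[T]/(T^i)$. A representation of $\Lambda$ is a triple $(X,Y,c)$. Here $X$ and $Y$ are $\kk[T]$-modules on which $T$ acts as $a$ and $b$, with $a^m=b^n=0$, and $c$ belongs to
\[
H(X,Y)=\{c\in\Hom_\kk(X,Y)\mid ca=\varphi(b)c,\ b^qc=0\}.
\]
We write $X=(i_1,i_2,\dots)$ for $X=J_{i_1}\oplus J_{i_2}\oplus\cdots$ and call $i_1,i_2,\dots$ the \emph{parts} of $X$. Kernels are denoted by $X[a]$, $Y[b^e]$, and so on. Evaluation at $1\in J_i$ gives
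\begin{equation}\label{eq:H}
H(J_i,Y)\cong Y[b^{e_i}],\qquad e_i:=\min\{ri,q\}.
\end{equation}
In particular, $\dim H(J_i,J_j)=\min\{ri,j,q\}$.

The points of $\rep_\Lambda(\bd)$ with Jordan types $X,Y$ form a locally closed stratum $\cS(X,Y)$. It is a homogeneous vector bundle with fiber $H(X,Y)$ over a product of two conjugacy classes. Thus the strata are irreducible, and every irreducible component is the closure of one. A stratum has a dense orbit exactly when $\Aut X\times\Aut Y$ has a dense orbit on $H(X,Y)$. By semicontinuity of ranks, the Jordan types at all points near a given point dominate the types at that point.

\begin{lemma}\label{lem:tangent}
The orbit of $c$ is dense in $H(X,Y)$ if and only if $(\End Y)c+c(\End X)=H(X,Y)$.
\end{lemma}
\begin{proof}
The kernel of $(f,g)\mapsto gc-cf$ is an algebra whose group of units is the stabilizer of $c$. So the rank of this map is the dimension of the orbit.
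\end{proof}

\subsection{Restrictions on irreducible components}
The argument for the next lemma is that of \cite[Lem.~3.5]{Bob}.

\begin{lemma}\label{lem:moves}
Suppose that $\ol{\cS(X,Y)}$ is an irreducible component.
\begin{enumerate}[\rm(a)]
\item Counting with multiplicity, $X$ has at most one part $i$ with $\lceil q/r\rceil<i<m$, and $Y$ has at most one part $j$ with $q<j<n$.
\item Let $r=1$. If one of $X,Y$ has two parts $i'\le i<q$, then the other has a part in $[i',i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a statement fails, replace the two offending parts $i'\le i$ by $i'-1$ and $i+1$. The resulting pair $(X',Y')$ strictly dominates $(X,Y)$, and $\dim H(X',Y')=\dim H(X,Y)$ by \eqref{eq:H}.

In the product of the closures of the conjugacy classes of $X'$ and $Y'$, consider the open set where the linear equations on $c$ have maximal rank. Over this irreducible set the solutions form a vector bundle. It contains both strata, and $\cS(X',Y')$ is open in it. So $\ol{\cS(X,Y)}\subsetneq\ol{\cS(X',Y')}$, a contradiction.
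\end{proof}

\section{Proof of the main theorem}
\subsection{Overview}
We prove Theorem \ref{thm:main}(2) in \S\ref{sec:reduce}. The sufficiency of \eqref{eq:dynkin} is proved for $r=1$ in \S\ref{sec:r1}, and for $r\ge2$ in \S\S\ref{sec:bricks}--\ref{sec:bound}. Its necessity is proved in \S\ref{sec:negative}.

\subsection{Initial reductions on the quiver and relations}\label{sec:reduce}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Representations supported at one vertex are those of a local quotient of $A$. A local algebra of discrete general representation type is representation finite \cite[\S2.4]{KL}, so each vertex has at most one loop. Next, $\rep_A(1,1)$ is the union of two linear spaces, whose coordinates are the arrows $1\to2$ and the arrows $2\to1$ respectively. Its orbits have dimension at most $1$, so there is at most one arrow in each direction.

Twice below we use the open subset of $\rep_A(2,2)$ where two loops $a,b$ act nontrivially, so that $X=Y=J_2$. Let $x$ and $y$ act by composition with $a$ and $b$. Then $\Hom_\kk(X,Y)$ and $\Hom_\kk(Y,X)$ are both free of rank one over $D=\kk[x,y]/(x^2,y^2)$, and we identify them with $D$. An element $(u,v)$ of $G=\Aut X\times\Aut Y$ multiplies the first by $g=v(y)/u(x)$ and the second by $g^{-1}$.

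\emph{Arrows in both directions.} Call them $c,c'$. If there are no loops, $A$ is a Nakayama algebra. One loop is excluded by hypothesis, so suppose there are two. The representations with $X=Y=J_2$ and $c,c'\in\kk T$ are annihilated by all paths of length two, so they form a plane in $\rep_A(2,2)$.

Take a component containing this plane. On its dense orbit all four arrows are nonzero. Hence $(0,0)$ lies in the closure of the $G$-orbit of a pair $(c,c')$ with $c,c'\ne0$. Choose a nonzero coefficient of lowest degree in each of $c,c'\in D$. The product of these two coordinates is a nonzero constant on the $G$-orbit and vanishes at $(0,0)$. This is a contradiction.

\emph{A single arrow $c\colon1\to2$ between the vertices.} Let $m,n$ be the nilpotency indices of $a,b$. The paths from $1$ to $2$ span a bimodule $\kk[x,y]/\mathfrak a$, where $x^iy^j$ corresponds to $b^jca^i$.

Suppose $\mathfrak a\subseteq(x,y)^2$. Then $m,n\ge2$. On the open set above, $c$ ranges over the annihilator of $\mathfrak a$ in $D$, which is $D$ or $(x,y)$. There is no dense orbit on $D$, since $G$ acts through a group of dimension $3$. There is none on $(x,y)$, since the ratio of the coefficients of $x$ and $y$ is invariant.

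Thus, after possibly passing to $A^{\rm op}$, some element of $\mathfrak a$ has a nonzero coefficient of $x$. Then $y$ generates the local algebra $\kk[x,y]/\mathfrak a$, so $\mathfrak a=(y^q,x-\varphi(y))$ with $\varphi(0)=0$. Taking $\varphi=T^q$ when $x\in\mathfrak a$, we get $1\le r\le q$. Finally, $x^m,y^n\in\mathfrak a$ gives $q\le\min\{n,rm\}$.
\end{proof}

\subsection{Normal form when $r=1$}\label{sec:r1}
\begin{proposition}\label{prop:r1}
If $r=1$, then $\Lambda$ has finite general representation type.
\end{proposition}
\begin{proof}
Replacing the generator $b$ by $\varphi(b)$, we may assume $\varphi=T$. Then $c$ is a matrix of $\kk[T]$-linear maps killed by $T^q$. Its columns are labeled by the parts of $X$ and its rows by the parts of $Y$. A \emph{line} means a row or a column.

Let $\ol{\cS(X,Y)}$ be an indecomposable component. If $X$ and $Y$ share a part $i\le q$, then a general $c$ has an invertible entry $J_i\to J_i$, which splits off. In that case $X=Y=J_i$ and the identity has a dense orbit.

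Otherwise, by Lemma \ref{lem:moves}(b), the parts smaller than $q$ form a sequence $s_1>\dots>s_t$ belonging alternately to $X$ and $Y$. Duality exchanges the two vertices, so we may assume that $s_1$, if it exists, belongs to $Y$. Thus
\[
X=X_0\oplus J_{s_2}\oplus J_{s_4}\oplus\cdots,\qquad
Y=Y_0\oplus J_{s_1}\oplus J_{s_3}\oplus\cdots,
\]
where all parts of $X_0$ and $Y_0$ are at least $q$. When $t=0$ we read $J_{s_1}$ as $0$.

\emph{Step 1: the small parts.} Start with a general $c$. For $i=t,t-1,\dots,2$ in turn, take as pivot the entry where the lines $s_i$ and $s_{i-1}$ cross. If $i$ is odd, the pivot is a surjection $J_{s_{i-1}}\to J_{s_i}$. Every map $J_p\to J_{s_i}$ with $p>s_{i-1}$ factors through it, so column operations clear row $s_i$ in all columns larger than $s_{i-1}$. If $i$ is even, the pivot is an injection, and dually row operations clear column $s_i$ in all rows larger than $s_{i-1}$.

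At this stage line $s_{i-1}$ is already zero where it crosses lines smaller than $s_i$, so earlier steps are not disturbed. On the submatrix of lines larger than $s_i$, the operations act by a linear automorphism depending only on line $s_i$. That submatrix therefore remains general.

We are left with a general element $c_0\in H(X_0,Y_0\oplus J_{s_1})$ and a tail of pivots
\[
J_{s_1}\hookleftarrow J_{s_2}\twoheadrightarrow J_{s_3}\hookleftarrow\cdots.
\]
The group $G_0=\Aut X_0\times\Aut Y_0\times\Aut J_{s_1}$ preserves this shape. After acting by any element of $G_0$, we can make the pivots the standard inclusions and projections by rescaling $J_{s_2},J_{s_3},\dots$ in order.

\emph{Step 2: the large parts.} Put $R=\kk[T]/(T^q)$. Write $X_0/T^qX_0=V\otimes R$ and $Y_0[T^q]=U\otimes R$, where $V$ and $U$ have bases indexed by the parts. Let $L=\kk$ if $t>0$ and $L=0$ otherwise. Then
\[
H(X_0,Y_0\oplus J_{s_1})=\bigl(\Hom(V,U)\otimes R\bigr)\oplus\bigl(\Hom(V,L)\otimes J_{s_1}\bigr).
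\]
By Lemma \ref{lem:moves}(a), each of $X_0,Y_0$ has parts of at most three sizes. Filtering $V$ by increasing size and $U$ by decreasing size gives flags $V_1\subseteq V_2\subseteq V$ and $U_1\subseteq U_2\subseteq U$. Every $R$-linear endomorphism of $V\otimes R$ preserving the flag comes from $\End X_0$, by way of the standard projections between parts. The same holds for $U\otimes R$ and $Y_0$, using the standard inclusions.

Together with the flags, a pair $(f,w)\in\Hom(V,U)\oplus\Hom(V,L)$ is a representation
\[
\begin{array}{ccccccccccc}
&&&&L\\
&&&&\uparrow\\
V_1&\to&V_2&\to&V&\to&U&\leftarrow&U_2&\leftarrow&U_1
\end{array}
\]
of a quiver of type $E_7$. By Gabriel's theorem, some $(f,w)$ has a dense orbit under the flag-preserving automorphisms of $V,U,L$. The dimension count in Lemma \ref{lem:tangent} shows that the differential of this orbit map is onto. It stays onto after tensoring with $R$. Hence the constant element $c_0=(f\otimes1,w\otimes1)$ has a dense $G_0$-orbit. With Step 1, this shows that $\cS(X,Y)$ has a dense orbit.

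A decomposition of the $E_7$-representation induces one of the $\Lambda$-module, with the tail attached to the summand containing $L$. So the $E_7$-representation is indecomposable, which forces $\dim V\le4$ and $\dim U\le3$. Only finitely many pairs $(X,Y)$ remain.
\end{proof}

\subsection{From dense orbits to bricks}\label{sec:bricks}
Fix $\cI\subseteq\{1,\dots,m\}$. Let $\cC$ be the $\kk$-linear category with objects $X_i$ for $i\in\cI$ and $Y_j$ for $1\le j\le n$, and with morphisms
\begin{gather*}
\cC(X_i,X_{i'})=\Hom_{\kk[T]}(J_i,J_{i'}),\qquad \cC(Y_j,Y_{j'})=\Hom_{\kk[T]}(J_j,J_{j'}),\\
\cC(X_i,Y_j)=H(J_i,J_j),\qquad \cC(Y_j,X_i)=0.
\end{gather*}
Covariant linear functors from $\cC$ to finite-dimensional vector spaces are the modules over a finite-dimensional algebra $\Gamma$. Call such a module \emph{special} if its top is supported on the objects $X_i$ and its socle on the objects $Y_j$.

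\begin{lemma}\label{lem:bricks}
Suppose that the special bricks have bounded dimension. Then there is a finite set of $\Lambda$-modules with the following property. Whenever all parts of $X$ lie in $\cI$, the stratum $\cS(X,Y)$ has a dense orbit whose points are direct sums of modules from this set.
\end{lemma}
\begin{proof}
Write $P_W=\cC(W,-)$, and extend this notation additively. Let $O$ be the open orthant in which the $[P_{X_i}]$ have positive coefficients and the $[P_{Y_j}]$ have negative coefficients.

If $\theta\in O$ lies on a wall, there is a $\theta$-semistable brick. It is special, because $\theta\ge0$ on its simple quotients and $\theta\le0$ on its simple submodules. So the walls meet $O$ only within finitely many hyperplanes. Removing these leaves finitely many open convex sets, each contained in one silting cone by Theorem \ref{thm:asai}. Therefore finitely many closed silting cones cover $\ol O$.

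By \S\ref{sec:silting}, the lattice point $[P_X]-[P_Y]\in\ol O$ is the class of a minimal presilting complex whose indecomposable summands come from a fixed finite list. Its terms have no common summand, so it has the form $P_Y\to P_X$. By Yoneda's lemma it is given by some $c\in H(X,Y)$, and its summands correspond to summands of $(X,Y,c)$. The presilting condition reads $H(X,Y)=(\End Y)c+c(\End X)$, so Lemma \ref{lem:tangent} applies.
\end{proof}

\subsection{Bounding the bricks when $r\ge2$}\label{sec:bound}
\begin{proposition}\label{prop:r2}
If $r\ge2$ and \eqref{eq:dynkin} holds, then $\Lambda$ has finite general representation type.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:moves}(a) and \ref{lem:bricks}, it suffices to bound the dimension of a special brick $B$ for each of the sets
\[
\cI=\{1,\dots,\lceil q/r\rceil\}\cup\{k,m\},\qquad \lceil q/r\rceil\le k\le m.
\]
Put $M_i=B(X_i)$, $N_j=B(Y_j)$ and $d_j=\dim N_j$, and let $N$ be the restriction of $B$ to the objects $Y_j$. The morphisms among these objects are generated by the inclusions $\iota\colon J_j\to J_{j+1}$, $1\mapsto T$, and the projections $\pi\colon J_{j+1}\to J_j$. We use the same letters for their actions on $N$. Each of $\iota\pi$ and $\pi\iota$ equals $T$ where it is defined, and $TN_1=0$.

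\emph{The $M_i$ as subspaces.} By \eqref{eq:H}, every morphism from $X_i$ to any $Y_j$ factors through $\gamma_i\colon X_i\to Y_{e_i}$, $1\mapsto1$. So the kernels of the maps $B(\gamma_i)$ form a submodule supported on the $X_i$. It vanishes because $B$ is special, and we regard $M_i$ as a subspace of $N_{e_i}$. By the same factorization, all structure maps between the $M_i$ are restrictions of structure maps of $N$. Hence
\begin{equation}\label{eq:endB}
\kk=\End B=\{f\in\End N\mid fM_i\subseteq M_i\text{ for all }i\in\cI\}.
\end{equation}
The projections $X_i\to X_{i'}$ give
\begin{equation}\label{eq:nested}
\pi^{e_i-e_{i'}}M_i\subseteq M_{i'}\qquad(i\ge i').
\end{equation}
Since $B$ is special, the $M_i$ generate it. Thus it is enough to bound the numbers $d_{e_i}$.

\emph{A lower bound for $\End N$.} Acting by $T$ on each $X_i$ and by $\varphi(T)$ on each $Y_j$ defines a central nilpotent element of $\Gamma$. It annihilates the brick $B$, so $T^rN=0$.

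Extend $N$ by setting $N_{n+i}=T^iN_n$ for $1\le i<r$. For the new arrows, let $\iota$ be multiplication by $T$ and let $\pi$ be inclusion. The result is a module over the preprojective algebra of type $A_{n+r-1}$, with the same endomorphism ring as $N$. Apply \eqref{eq:CB}, and use the Cauchy--Schwarz inequality on the intervals $[0,r]$, $[r,q]$ and $[q,n+r]$. This gives
\begin{equation}\label{eq:endN}
\dim\End N\ge\frac{d_r^2}{2r}+\frac{(d_q-d_r)^2}{2(q-r)}+\frac{d_q^2}{2(n+r-q)},
\end{equation}
where the middle term is omitted if $q=r$.

We compare this with the number of conditions in \eqref{eq:endB}. Preserving a chain of $\mu$ subspaces of a $d$-dimensional space imposes at most $\frac12\bigl(1-\frac1{\mu+1}\bigr)d^2$ linear conditions.

\emph{Case 1: $q=r$.} By \eqref{eq:nested}, the $M_i$ form a chain of at most $\min\{m,3\}$ subspaces of $N_r$. So
\[
1\ge\frac12\Bigl(\frac1r+\frac1n+\frac1{\min\{m,3\}+1}-1\Bigr)d_r^2,
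\]
and \eqref{eq:dynkin} bounds $d_r$.

If $q>r$, then $m\ge2$. Now \eqref{eq:dynkin} forces $r=2$, and either $n=q=3$, or $m=2$, $n\le5$ and $q\in\{3,4\}$.

\emph{Case 2: $r=2$, $q=3$.} Here $M_1\subseteq N_2$, and the other $M_i$ form a chain in $\pi^{-1}(M_1)\subseteq N_3$. The $M_i$ generate $N$ and $TN_2\subseteq\pi N_3$, so $N_2=M_1+\pi N_3$. Therefore $M_1$ and $\pi^{-1}(M_1)$ have the same codimension $z$.

Preserving $M_1$ imposes at most $z(d_2-z)$ conditions, and then $\pi^{-1}(M_1)$ is preserved automatically. The remaining chain imposes at most $\kappa(d_3-z)^2$ further conditions. We may take $\kappa=\frac14$ if $m=2$, and $\kappa=\frac38$ for any $m$. Thus
\[
1\ge\frac{d_2^2}4+\frac{(d_3-d_2)^2}2+\frac{d_3^2}{2(n-1)}-z(d_2-z)-\kappa(d_3-z)^2.
\]
Completing squares, we obtain
\[
1\ge\frac{(3d_2-2d_3-2z)^2}{12}+\frac{z^2}4+
\begin{cases}
(d_3-2z)^2/24&\text{if }m=2,\ n\le5,\\
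(d_3+z)^2/24&\text{if }n=3.
\end{cases}
\]
This bounds $z$, $d_3$ and $d_2$.

\emph{Case 3: $r=m=2$, $q=4$, $n\le5$.} Write $\varphi=T^2u$, so that $u$ acts invertibly on $N$. The subspaces $M_1\subseteq N_2$ and $M_2\subseteq N_4$ satisfy
\begin{equation}\label{eq:q4}
\pi^2M_2\subseteq M_1,\qquad u\iota^2M_1\subseteq M_2,\qquad N_2=M_1+TM_1+\pi^2N_4.
\end{equation}
The second statement comes from the inclusion $X_1\to X_2$, and the third holds because the $M_i$ generate $N$.

If $N_2=M_1+\pi^2N_4$, let $z$ be the codimension of $M_1$. An endomorphism preserving $M_1$ then preserves $(\pi^2)^{-1}(M_1)\supseteq M_2$, which has codimension $z$ in $N_4$. If instead $\iota^2$ is injective on $M_1$, let $z=\dim M_1$. An endomorphism preserving $M_1$ then preserves the $z$-dimensional subspace $u\iota^2M_1\subseteq M_2$. In either situation,
\[
1\ge\frac{d_2^2}4+\frac{(d_4-d_2)^2}4+\frac{d_4^2}6-z(d_2-z)-\frac{(d_4-z)^2}4
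=\frac{(2d_2-d_4-2z)^2}8+\frac{d_4^2}{24}+\frac{z^2}4,
\]
which bounds $d_2$ and $d_4$.

If neither situation occurs, choose $0\ne x\in M_1$ with $\iota^2x=0$, and a nonzero linear form $\xi$ on $N_2$ vanishing on $M_1+\pi^2N_4$. Define
\[
f(v)=\begin{cases}
\xi(\iota v)\,\pi x&v\in N_1,\\
\xi(Tv)\,x+\xi(v)\,Tx&v\in N_2,\\
\xi(\pi v)\,\iota x&v\in N_3,\\
0&v\in N_j,\ j\ge4.
\end{cases}
\]
This commutes with $\iota$ and $\pi$. Between $N_1$ and $N_2$ this follows from $TN_1=0$. Between $N_2$ and $N_3$ it follows from $T\iota x=\pi\iota^2x=0$ and $\xi(T\pi v)=\xi(\pi^2\iota v)=0$. Between $N_3$ and $N_4$ it follows from $\iota^2x=0$ and $\xi\pi^2=0$.

Moreover $fM_1\subseteq\kk x$ and $fM_2=0$, so $f\in\End B$. By \eqref{eq:q4} we have $\xi(TM_1)\ne0$, so $f\ne0$. Hence $f$ is a nonzero scalar, which gives $d_2\le2$ and $d_4=0$.
\end{proof}

\subsection{Components without a dense orbit}\label{sec:negative}
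\begin{proposition}\label{prop:negative}
If \eqref{eq:dynkin} fails, then some $\rep_\Lambda(\bd)$ has an irreducible component with no dense orbit.
\end{proposition}
\begin{proof}
It is enough to find a stratum which has no dense orbit and which contains a nonempty open subset of $\rep_\Lambda(\bd)$. The following table covers every failure of \eqref{eq:dynkin} except $r=m=2$, $q=3$, $n\ge6$. We treat that case last.
\[
\begin{array}{clccccc}
\toprule
&\text{parameters}&X&Y&\dim\ol H&\delta_X&\delta_Y\\
\midrule
1&m=1,\ r\ge4&(1,1)&(4)&8&4&4\\
2&m=1,\ r=3,\ n\ge6&(1,1,1)&(6,3)&18&9&9\\
3&m\ge2,\ r\ge3&(2,1)&(3)&6&3&3\\
4&m\ge3,\ r=2,\ n\ge4,\ q=2&(m,2,1)&(4,2)&12&6&6\\
5&m\ge3,\ r=2,\ n\ge4,\ q=3&(m,2)&(4,1)&6&3&3\\
6&m\ge3,\ r=2,\ n\ge4,\ q\ge4&(m,1)&(4)&4&2&2\\
7&m=2,\ r=2,\ n\ge6,\ q=2&(2,2,1,1)&(n,4,2)&24&12&12\\
8&m=2,\ r=2,\ n\ge6,\ q=4&(2,2)&(6,2)&8&4&4\\
\bottomrule
\end{array}
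\]
Here $\ol H=H(X,Y)/b^rH(X,Y)$, and $\delta_X,\delta_Y$ are the dimensions of the images of $\End X,\End Y$ in $\End_\kk\ol H$.

To verify the entries, put $Z=Y[b^q]$. Outside row 6, \eqref{eq:H} gives $\ol H=\Hom_\kk(X/aX,Z/b^rZ)$. The algebra $\End X$ acts on $X/aX$ by block triangular matrices, with one block for each size of part. Distinct parts of $Y$ differ by at least $q$, so maps from a larger part to a smaller one vanish on $Z$. In rows 5 and 8 the maps in the other direction land in $b^2Z$, so they too act as zero. In row 6 we have $\ol H=J_4/b^2J_4\oplus b^2J_4$. There $\End X$ acts by one scalar on each summand, and $\End Y$ acts through $\kk[b]/(b^2)$.

Both images contain the scalars. So every orbit in $\ol H$ has dimension at most $\delta_X+\delta_Y-1<\dim\ol H$, and none of these strata has a dense orbit.

Now take a general point of one of these strata. We claim that the Jordan types are constant near it. In every row, $c(X)$ generates $Z$ under $b$. By semicontinuity and the relation $b^qc=0$, we have $\dim\ker b^q\ge\dim Z$ nearby. Every type with parts at most $n$ which strictly dominates $Y$ has a smaller kernel of $b^q$, so the type of $b$ is constant.

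In rows 1, 2, 5, 6 and 8, the type $X$ is maximal among those with parts at most $m$. In rows 3, 4 and 7, the equation $ca=0$ holds on all of $\rep_\Lambda(\bd)$, and $\rank c$ is the number of parts of $X$. So $a$ has at least this many Jordan blocks nearby. Every permitted type which strictly dominates $X$ has fewer parts. This proves the claim.

\emph{The case $r=m=2$, $q=3$, $n\ge6$.} Take
\[
X=(2,2,2,1,1,1),\qquad Y=(n,5,2,2,1).
\]
Let $y_1,\dots,y_5$ generate the five corresponding summands of $Z=Y[b^3]=(3,3,2,2,1)$. For $\lambda\in\kk$, define $c_\lambda\in H(X,Y)$ by sending the six generators of $X$, in order, to
\[
y_1+by_3,\qquad y_2,\qquad b(y_1+\lambda y_2+y_4),\qquad y_3,\qquad y_4,\qquad y_5+b(y_1+y_2).
\]
The plane $\Sigma=b^2Z$ has basis $\sigma_1=b^2y_1$, $\sigma_2=b^2y_2$. Each $c\in H(X,Y)$ determines four subspaces of $\Sigma$, equivariantly for $\Aut X\times\Aut Y$:
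\[
\Sigma\cap b^5Y,\qquad b^2\bigl(c(X)\cap b^2Y\bigr),\qquad \Sigma\cap bc(X[a]),\qquad b\bigl(c(X)\cap bZ\bigr).
\]
For $c=c_\lambda$ these are the lines spanned by $\sigma_1$, $\sigma_2$, $\sigma_1+\sigma_2$ and $\sigma_1+\lambda\sigma_2$.

The last three subspaces are the images, under $b^2c$, $bc$ and $bc$ respectively, of the kernels of
\[
X\xrightarrow{c}Z/(Z\cap b^2Y),\qquad X[a]\xrightarrow{bc}b(Y[b^2])/\Sigma,\qquad X\xrightarrow{c}Z/bZ.
\]
These three maps are onto at each $c_\lambda$. Wherever they are onto, their kernels contain $aX$ with codimension one, and $bc(aX)=0$. So on an open set containing all $c_\lambda$, the four subspaces are lines depending algebraically on $c$. Their cross-ratio is a nonconstant invariant rational function on $H(X,Y)$. Hence there is no dense orbit.

It remains to see that the Jordan types are constant near $(X,Y,c_\lambda)$ for $\lambda\ne1$. We have $\rank(bc_\lambda)=6$, $\dim X=9$, and $bca=0$ in $\Lambda$. Therefore $\rank a=3$ nearby. Since $c_\lambda(X)$ generates $Z$, we also have $\dim\ker b^3=11$ nearby. Thus $\ker a$ and $\ker b^3$ form vector bundles near our point. The inclusion
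\[
c(\ker a)+b(\ker b^3)\subseteq\ker b^2
\]
always holds, and at our point it is an equality of $9$-dimensional spaces. So $\dim\ker b^2=9$ nearby. A nearby type of $b$ therefore has exactly two parts larger than $2$, and its other parts sum to $5$. It dominates $Y$ and has no part larger than $n$, so it equals $Y$.
\end{proof}

Propositions \ref{prop:r1}, \ref{prop:r2} and \ref{prop:negative} together prove Theorem \ref{thm:main}(1).

\section{Future directions}
Theorem \ref{thm:main} reduces the two-vertex problem of \cite[\S5]{KL} to the following case, which we have not solved.

\begin{problem}
Determine which algebras on the oriented $2$-cycle with a single loop have discrete general representation type, and which have finite general representation type.
\end{problem}

For that quiver the relations can be quadratic in the two arrows of the cycle. Fixing the Jordan type of the loop then no longer leaves a linear problem, so Lemma \ref{lem:bricks} does not apply directly. Our results do not decide the conjecture of Kinser and Lara for that quiver, or for algebras with more than two simple modules.

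\end{document}
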